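\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\hol}{\ensuremath{\mathcal{O}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Proof}{\noindent PROOF. }
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\title{Deformation types of torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Two compact complex manifolds are \emph{deformations in the large} of each other if a finite chain of families over the disc joins them. A family is a proper holomorphic submersion with connected fibres, and no K\"ahler condition is imposed.

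Catanese proved in \cite{cat02} that the class of complex tori is closed under this relation, and went on to study products of a torus with a curve of genus $g\geq 2$. In its final form \cite[Theorem 5.1]{cat04} the second result says that \emph{principal} holomorphic torus bundles over such curves form a closed class. A comparison with the non K\"ahler structures of Blanchard, Calabi and Sommese (\cite{bla}, \cite{cal}, \cite{som}) then yields aspherical manifolds with more than one deformation type.

In these last structures the tori vary in moduli. Only their small deformations were described, and only under two restrictions \cite[Theorem 5.9]{cat02}. Later work on deformations in the large treats principal bundles over tori and nilmanifolds (\cite{cf}, \cite{rol}) and, very recently, families having a K\"ahler fibre with $c_1=0$ (\cite{li}, \cite{ls}).

Here we allow the tori to vary and the base to have higher dimension. A \emph{torus fibration} is a holomorphic submersion $f:X\to B$ of compact connected complex manifolds whose fibres are complex tori of positive dimension. A manifold is \emph{of general type} if its canonical bundle is big; it is then Moishezon, but need not be projective.

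\begin{main}
Let $f:X\to B$ be a torus fibration over a projective manifold of general type. Assume one of the following:
\begin{itemize}
\item[(a)] $\dim B\leq 2$;
\item[(b)] the monodromy of $f$ is finite;
\item[(c)] $B$ has a Hermitian metric of negative holomorphic bisectional curvature.
\end{itemize}
If $X$ is a fibre of a family over a connected manifold, then every fibre is a torus fibration, with the same monodromy, over a deformation of $B$ which is of general type. In case (a), and in case (b) when $\pi_2(B)=0$, this holds for every deformation in the large of $X$.
\end{main}

Catanese's theorem on principal bundles is the case of a curve, trivial monodromy and constant fibres. The passage to the limit requires none of (a), (b), (c).

\begin{main}
In any family over a complex manifold, the fibres which are torus fibrations over a $b$-dimensional manifold of general type are parametrized by a closed analytic subset.
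\end{main}

The theorem on tori extends as well. Call $X$ a \emph{Blanchard manifold} if $\pi_1(X)$ is abelian and $X$ is a torus fibration over a complex torus. Complex tori are Blanchard manifolds, and so are the non K\"ahler structures on real tori constructed by Blanchard and Sommese.

\begin{main}
(i) Every deformation in the large of a Blanchard manifold is a Blanchard manifold.

(ii) Let $f:X\to B$ be a torus fibration over an elliptic curve with $\deg f_*K_{X/B}\neq 0$. Then so is every deformation in the large of $X$.
\end{main}

These results make it possible to separate complex structures which no topological invariant separates.

\begin{main}
Let $n\geq 3$ and $g\geq 1$. There is a closed aspherical manifold of real dimension $2n$, a torus bundle over the surface of genus $g$, with infinitely many complex structures which are homotopic as almost complex structures, while no two are deformations in the large of each other. For $g=1$ they all have trivial canonical bundle.
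\end{main}

We have not been able to remove the alternative (a), (b), (c) from Theorem A; the remaining question is stated at the end of section 4. Nor do we settle the question of \cite{cat02} whether a real torus can carry a non K\"ahler complex structure with trivial canonical bundle.

The paper is organized as follows. Section 1 shows that a small deformation can destroy a torus fibration only in the presence of a certain holomorphic tensor, which we call an anchor. Section 2 deals with limits and proves Theorem B. Section 3 rules out anchors. Theorems A and C, and their consequences for the Blanchard--Calabi threefolds, are in section 4. The examples of Theorem D occupy section 5.

\section{Torus fibrations and their small deformations}

Let $f:X\to B$ be a torus fibration with fibres of dimension $k$, and put $b=\dim B$. Let $\Lambda$ be the local system of the groups $H_1(f^{-1}(y),\Z)$, let $E=\Lambda\otimes\R$, and let $\nabla$ be the flat connection of $E_\C$. With $W=f_*T_{X/B}$ we have an exact sequence
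$$0\to V\to\Lambda\otimes\hol_B\to W\to 0,$$
and
$$E_\C=V\oplus\bar V,\qquad \det V=f_*K_{X/B}.$$
The vertical tangent bundle of type $(0,1)$ is $f^*V$.

Over a contractible open set of $B$ the real torus $T=E/\Lambda$ acts holomorphically on $X$ by translations. A tensor on $X$ is \emph{invariant} if these local actions preserve it. Averaging over $T$ is a globally defined projector $P$ onto the invariant tensors.

The first lemma is analogous to a known fact on nilmanifolds (cf.\ \cite{rol}).

\begin{lem}\label{inv}
Let $X=X_0$ be a fibre of a family over a manifold $S$. Near $0\in S$ the family has a differentiable trivialization in which
$$T^{0,1}X_s=\{Z+\mu(s)Z\mid Z\in T^{0,1}X\},$$
where $\mu(s)\in A^{0,1}(T_X)$ is invariant, is holomorphic in $s$, and vanishes at $0$.
\end{lem}

\Proof
Let $\mathcal G$ be one of the bundles in the exact sequence
$$0\to f^*W\to T_X\to f^*T_B\to 0.$$
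The $\mathcal G$-valued $(0,q)$-forms killed by $P$ form a complex of fine sheaves on $B$, whose cohomology sheaves are the kernels of $P$ on $R^qf_*\mathcal G$. If $\mathcal G$ is a pull back, $R^qf_*\mathcal G$ is locally free and commutes with base change. Since translations act trivially on the Dolbeault cohomology of a torus, the complex is then exact. It follows that it is exact for $T_X$ too, and so is its complex of global sections.

Choose an invariant Hermitian metric. Then $P$ commutes with $\bar\partial$, $\bar\partial^*$ and the Green operator. If $\eta$ is harmonic, $\eta-P\eta$ is harmonic and exact, so $\eta$ is invariant. Kuranishi's family \cite{kur} is given by a power series obtained from harmonic forms by means of brackets, $\bar\partial^*$ and the Green operator. Hence it consists of invariant forms, and our family is locally a pull back of it.
\QED

Restricting $df\circ\mu(s)$ to vertical vectors, we get a smooth bundle map $a_s:V\to T_B$ which is holomorphic in $s$. Define the analytic germ
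$$S(f)=\{s\mid a_s=0\}.$$
The fibres of $f$ are complex submanifolds of $X_s$ exactly when $s\in S(f)$. In that case they are complex tori, and $\mu(s)$ descends to an integrable Beltrami form on $B$, holomorphic in $s$. So over $S(f)$ we have a family of manifolds $B_s$ and torus fibrations $X_s\to B_s$, all with the underlying smooth map $f$.

\begin{df}
An anchor of $f$ is a holomorphic bundle map $a:V\to T_B$ such that, for all local holomorphic sections $v,w$ of $V$,
$$\nabla_{av}w-\nabla_{aw}v\in V\quad\text{and}\quad a(\nabla_{av}w-\nabla_{aw}v)=[av,aw].$$
\end{df}

Thus an anchor makes $V$ a Lie algebroid, whence the name.

\begin{prop}\label{open}
If $f$ has no non zero anchor, then $S(f)$ is a neighbourhood of $0$.
\end{prop}

\Proof
Otherwise there is a disc through $0$, with coordinate $t$, along which $a_s=t^ma+O(t^{m+1})$ with $m\geq1$ and $a\neq0$. We show that $a$ is an anchor.

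A local holomorphic section of $f$ identifies $f^{-1}(U)$ with $U\times T$. Invariant complex vector fields become pairs $(Y,v)$, where $Y$ is a complex vector field on $U$ and $v$ is a section of $E_\C$. Their bracket is
$$[(Y,v),(Y',v')]=([Y,Y'],\nabla_Yv'-\nabla_{Y'}v).$$
Take coordinates $z_i$ on $U$ and a holomorphic frame $v_\alpha$ of $V$. The deformed bundle $T^{0,1}$ has a frame
\begin{align*}
Z_i&=(\partial/\partial\bar z_i+O(t),\ O(t)),\\
Y_\alpha&=(t^ma(v_\alpha)+O(t^{m+1}),\ v_\alpha+O(t)),
\end{align*}
in which the error terms of the first components have type $(1,0)$. The bracket of two of these fields has first component of type $(1,0)$. By integrability it is therefore a combination of the $Y_\gamma$ alone.

The second component of $[Z_i,Y_\alpha]$ is $O(t)$. So the coefficients of the combination are $O(t)$, and the first component is $O(t^{m+1})$. This says that $a(v_\alpha)$ is holomorphic. Next, the leading terms of the two components of $[Y_\alpha,Y_\beta]$ are
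$$t^{2m}[av_\alpha,av_\beta]\quad\text{and}\quad t^m(\nabla_{av_\alpha}v_\beta-\nabla_{av_\beta}v_\alpha).$$
The coefficients are thus $t^mc^\gamma+O(t^{m+1})$, with
$$\nabla_{av_\alpha}v_\beta-\nabla_{av_\beta}v_\alpha=\sum c^\gamma v_\gamma,\qquad [av_\alpha,av_\beta]=\sum c^\gamma a(v_\gamma).$$
The Leibniz rule extends the two conditions from the frame to all sections.
\QED

\section{Limits of torus fibrations}

In this section we fix a family over a polydisc $S$, trivialized differentiably with fibre $M$. We consider points $s_n\to0$ and torus fibrations $f_n:X_n=X_{s_n}\to B_n$ with $\dim B_n=b$. We pass to subsequences freely.

One consequence of the elliptic estimates is used throughout. An $L^2$-bounded sequence of holomorphic tensors on the $X_n$, possibly twisted by a fixed local system, has a subsequence converging in $C^\infty$ to a holomorphic tensor on $X_0$.

\begin{df}
The $f_n$ converge generically if there is a dominant meromorphic map $F:X_0\dashrightarrow Y$ to a compact variety of dimension $b$ such that:
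\begin{itemize}
\item $F$ restricts to a proper submersion with connected fibres $X^\circ\to Y^\circ$ between smooth dense Zariski open sets;
\item near each fibre of this submersion, $F$ is in suitable coordinates the $C^\infty$ limit of $\C^b$-valued maps which are holomorphic on $X_n$ and locally constant along the fibres of $f_n$.
\end{itemize}
\end{df}

The level sets of the approximating maps are then compact, connected and of the right dimension, so they are whole fibres of $f_n$. Hence the fibre $P_n(x)$ of $f_n$ through $x\in X^\circ$ converges smoothly to the fibre $P(x)$ of $F$, locally uniformly in $x$.

\begin{prop}\label{limit}
If the $f_n$ converge generically, then $X_0$ has a torus fibration $f_0$ with the following property. For large $n$ we have $s_n\in S(f_0)$, and $f_n$ is the corresponding deformation of $f_0$.
\end{prop}

\Proof
The idea is to pass to the limit in the translations.

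\medskip
STEP I. The translation vector fields converge.

Each $P(x)$ is a limit of complex tori, hence a complex torus by \cite[Theorem 4.6]{cat02}. Choose a connected relatively compact open set $U\subset X^\circ$ such that $\pi_1(U)\to\pi_1(M)$ is onto. For large $n$, the local system with fibres $H_1(P_n(x),\Z)$ is identified over $U$ with the one with fibres $H_1(P(x),\Z)$. The former is defined on all of $M$. By the choice of $U$, we obtain in this way one and the same local system $\Lambda$ on $M$ for all large $n$.

The translations of $f_n$ are generated by a holomorphic section $\rho_n$ of $\Hom(\Lambda,T_{X_n})$. The holomorphic $1$-forms of $P_n(x)$ converge to those of $P(x)$, and so do their periods. Thus $\rho_n(x)$ converges for every $x\in U$.

Suppose that $\|\rho_n\|_{L^2}\to\infty$. Then $\rho_n/\|\rho_n\|$ would converge to a non zero holomorphic section on $X_0$ which vanishes on $U$, and this is absurd. So $\rho_n$ converges smoothly on $M$ to a holomorphic section $\rho_0$. Enlarging $U$, we see that on $X^\circ$ it generates the translations of the tori $P(x)$.

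\medskip
STEP II. The limit generates a torus action.

Let $\Gamma$ be the monodromy group of $\Lambda$ and $\hat M\to M$ the corresponding Galois cover. On $\hat M$ the local system is constant; put $T=(\Lambda\otimes\R)/\Lambda$. For large $n$, $\rho_n$ and the deck transformations define a free proper action of $G=T\rtimes\Gamma$ on $\hat M$, with quotient $B_n$.

Apply Hironaka's flattening theorem \cite{hir} to the graph of $F$. After shrinking $Y^\circ$, it shows that the tori $P(x)$ have bounded volume. They lift isomorphically to $\hat M$, because the $P_n(x)$ do. By Lelong's lower bound for the volume of an analytic set in a ball, the lifts have bounded diameter.

So the trajectories of $\rho_0$ through a dense set of points of $\hat M$ have bounded diameter. By continuity all trajectories are complete, and the time one flow of every element of $\Lambda$ is the identity. We obtain a proper action of $G$ on $\hat M$, holomorphic for the structure of $X_0$. It is the $C^\infty$ limit, on compact sets, of the previous actions.

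\medskip
STEP III. The limit action is free.

We use Cartan's averaging argument. A non trivial stabilizer of a point $x$ is a compact Lie group, so it contains an element $g\neq1$ of finite order $q$. Write $g_n$ for its action at the $n$-th stage, take coordinates centred at $x$, and put
$$A=(dg_0)_x,\qquad \Psi_n=\frac1q\sum_{i=0}^{q-1}A^{-i}\circ g_n^i .$$
Then $\Psi_n\circ g_n=A\circ\Psi_n$, and $\Psi_0$ is a local diffeomorphism vanishing at $x$. For large $n$, $\Psi_n$ has a unique zero near $x$. This zero is fixed by $g_n$, a contradiction.

The tangent spaces of the $T$-orbits are limits of complex subspaces, hence complex. Therefore $f_0:X_0\to\hat M/G$ is a torus fibration.

\medskip
STEP IV. Comparison of $f_n$ with $f_0$.

Use now the trivialization which Lemma \ref{inv} attaches to $f_0$. We still have $\rho_n\to\rho_0$, and moreover $\rho_0$ is holomorphic for the structure of $X_n$. A holomorphic vector field descends along a proper submersion with connected fibres. So the $T$-action of $\rho_0$ descends to the cover $\hat B_n$ of $B_n$.

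A fixed small slice transversal to an orbit of $\rho_0$ gives a chart on each $\hat B_n$. In these charts the induced actions converge in $C^1$ to the trivial action, uniformly on $T$. For large $n$ the $T$-average of the coordinates is thus an invariant local diffeomorphism. Hence the action is trivial on a ball, and on $\hat B_n$ by analytic continuation. So $f_0$ and $f_n$ have the same fibres.
\QED

To produce generic convergence we need uniform pluricanonical maps. By \cite{hm}, \cite{tak06}, \cite{tsu} there is an $r=r(b)$ such that $|rK_B|$ is birational for all $B$ of general type and dimension $b$. Consequently a $b$-dimensional $B$ is of general type if and only if
\begin{equation}\label{pluri}
h^0(B,mrK_B)\geq\binom{m+b}{b}\qquad\text{for all } m\geq1 .
\end{equation}

\begin{lem}\label{gt}
If the $B_n$ are of general type, a subsequence of the $f_n$ converges generically.
\end{lem}

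\Proof
Regard $f_n^*H^0(B_n,mrK_{B_n})$ as a space of sections of $(\Omega^b_{X_n})^{\otimes mr}$. Along a diagonal subsequence, orthonormal bases of these spaces converge for every $m$. The limits span spaces $R_m$ of holomorphic tensors on $X_0$, with $\dim R_m\geq\binom{m+b}b$ and $R_mR_{m'}\subset R_{m+m'}$.

Fix $0\neq\tau\in R_1$. The following properties hold on $X_n$ and pass to the limit. Where $\tau\neq0$, it is locally the $r$-th power of a decomposable $b$-form, whose kernel $D=\lim\ker df_n$ is a foliation of codimension $b$. The Lie derivatives of $\tau$ along $D$ vanish. Every $\sigma\in R_m$ is pointwise proportional to $\tau^m$, and the meromorphic function $\sigma/\tau^m$ is constant along $D$.

These functions generate a subfield of the field of meromorphic functions of $X_0$. It is finitely generated, of transcendence degree $d\leq b$. Let $Y$ be a smooth projective model of it and $F:X_0\dashrightarrow Y$ the induced map. On a resolution of $F$, the poles of $\sigma/\tau^m$ are bounded by $m$ times the divisorial part of the zero locus of $\tau$. Each prime divisor of $Y$ is dominated by a prime divisor of the resolution. Hence on $Y$ the poles are bounded by $m\Delta$ for a fixed divisor $\Delta$, and
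$$\binom{m+b}b\leq h^0(Y,m\Delta)=O(m^d).$$
So $d=b$. Replace $Y$ by the Stein factorization, which is projective. The general fibres of $F$ are now connected and tangent to $D$. It follows that $\tau=F^*\omega$ for a meromorphic $r$-canonical form $\omega$ on $Y$.

We claim that the general fibre of $F$ misses the indeterminacy locus $I$; compare the corresponding property of Campana's fibrations of general type \cite{cam}. Let $p,q$ be the projections of the graph of $F$ to $X_0$ and $Y$. Suppose that a component $Z$ of $p^{-1}(I)$ dominates $Y$.

By Zariski's main theorem, no point of $p^{-1}(I)$ is isolated in its $p$-fibre. So at a general point of $Z$ there is a tangent vector $w$ with $dp(w)=0$ and $dq(w)\neq0$. The identity $p^*\tau=q^*\omega$ holds on a resolution of the graph, hence at a general point of $Z$. Contraction with $w$ kills the left side. It does not kill the right side, because $q|_Z$ is a submersion there and $\omega$ is finite and non zero. This proves the claim.

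Thus $F$ is a proper submersion $X^\circ\to Y^\circ$ over a dense Zariski open set. Shrink $Y^\circ$ so that $\omega$ has neither zeros nor poles on it, and so that $b$ of the functions $\sigma/\tau^m$ are local coordinates at each of its points. Then $\tau$ has no zeros on $X^\circ$. These $b$ functions are therefore locally uniform limits of the corresponding quotients on $X_n$, which are constant on the fibres of $f_n$.
\QED

For bases which are tori we argue as in \cite{cat02}. We need Kodaira's lemma \cite[Lemma 4.2]{cat02}: the direct sum of the space of closed holomorphic $1$-forms and of its conjugate injects into $H^1(M,\C)$.

\begin{lem}\label{tor}
If the $B_n$ are complex tori and $H=f_n^*H^1(B_n,\Z)$ is independent of $n$, a subsequence of the $f_n$ converges generically.
\end{lem}

\Proof
Orthonormal bases of $f_n^*H^0(\Omega^1_{B_n})$ converge to $b$ independent closed holomorphic $1$-forms on $X_0$. By Kodaira's lemma, these forms and their conjugates give a basis of $H\otimes\C$. Integrating them we get a holomorphic map from $X_0$ to a complex torus.

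Identify all the tori with $\Hom(H,\R/\Z)$, so that a base point of $M$ goes to $0$. Our map is then the limit of the $f_n$, hence surjective. Let $F$ be its Stein factorization. The classes of $H$ vanish near a fibre of $F$, and primitives of the chosen forms are the required approximating maps.
\QED

The next theorem contains Theorem B.

\begin{teo}\label{closed}
Let $S'\subset S$ be the set of points $s$ such that $X_s$ has a torus fibration $f$ of one of the following kinds:
\begin{enumerate}
\item the base is of general type and of dimension $b$;
\item the base is a complex torus, and $f^*H^1(\Z)$ is a given subgroup $H\subset H^1(M,\Z)$.
\end{enumerate}
In either case $f$ is unique and $S'$ is a closed analytic subset. Near each point of $S'$ we have $S'\subset S(f)$, and the fibrations are the deformations of $f$ described in section 1.
\end{teo}

\Proof
A $b$-dimensional manifold of general type receives no holomorphic map from $\Delta^{b-1}\times\C$ which has rank $b$ somewhere \cite{ko}. Let $f,f'$ be two fibrations of the first kind. Locally over the base of $f'$, $X_s$ is covered by $\Delta^b\times\C^k$. If $f$ were not constant on the fibres of $f'$, its restriction to a suitable $\Delta^{b-1}\times\C$ would be such a map. So $f$ is unique in case (1).

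In case (2), Kodaira's lemma shows that the closed holomorphic $1$-forms with class in $H\otimes\C$ are just the pull backs from the base. They determine the fibres.

Now let points $s_n\in S'$ converge, say to $0$. By Lemmas \ref{gt}, \ref{tor} and Proposition \ref{limit}, $X_0$ has a torus fibration $f_0$ of which a subsequence of the $f_n$ are deformations. Its base is a limit of the $B_n$. In case (1) it satisfies (\ref{pluri}) by semicontinuity. In case (2) it is a torus by \cite[Theorem 4.6]{cat02}, and $H$ is unchanged. So $0\in S'$.

The sequence was arbitrary and $f_0$ is unique, so the last assertion of the theorem follows. In case (1), $S'$ is locally the subset of $S(f_0)$ where $B_s$ satisfies (\ref{pluri}); this is analytic by Grauert's semicontinuity theorem. In case (2), $S'$ is locally all of $S(f_0)$.
\QED

\section{When are there no anchors?}

Let $a\neq0$ be an anchor of $f:X\to B$. Let $j$ be its maximal rank, $B^\circ$ the Zariski open set where this rank is attained, and $\ell=\ker a\subset V$ over $B^\circ$. Fix a Hermitian metric on $V$, and transport it to $E$ by $v\mapsto v+\bar v$. For a local flat section $e=v+\bar v$ of $E$, define the real vector field
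$$\xi_e=a(v)+\overline{a(v)}.$$

The following lemma says that the leaves of $a(V)$ are special complex manifolds in the sense of \cite{acd}.

\begin{lem}\label{leaves}
(1) $a(V)$ is a foliation on $B^\circ$, and $\ell$ is parallel along each leaf $L$. On the universal cover $\tilde L$ put
$$E'=E/(E\cap(\ell+\bar\ell)),\qquad V'=V/\ell,$$
so that $E'_\C=V'\oplus\bar V'$. There is a holomorphic map $\Phi:\tilde L\to E'_\C$ whose differential is $a^{-1}:T_L\to V'$.

(2) The fields $\xi_e$ commute, and the leaves are their orbits in $B^\circ$. Each leaf is complete for the metric induced by $T_L\cong V/\ell$.

(3) If $j=b$, then $\ell$ extends to a flat subbundle of $E_\C$ on $B$, contained in $V$.
\end{lem}

\Proof
(1) The definition of an anchor shows that $a(V)$ is involutive and, taking $w$ in $\ell$, that $\nabla_{av}w\in\ell$. The $E'_\C$-valued holomorphic form $\eta=a^{-1}$ is closed, because
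$$d\eta(av,aw)=\nabla_{av}w-\nabla_{aw}v-\eta([av,aw])=0\quad\text{modulo }\ell .$$

(2) The map $\Phi+\bar\Phi:\tilde L\to E'$ is a local diffeomorphism which sends $\xi_e$ to the constant field $e$. So the $\xi_e$ commute on $B^\circ$, hence on $B$. Their flows preserve their span, which at $y$ is the real space underlying $a(V_y)$. In particular they preserve the rank of $a$.

A path $y(t)$ of finite length in $L$ converges in $B$. Near its limit it solves $\dot y=\xi_{e(t)}$ with $e(t)$ integrable. By commutativity, $y(t)$ is the image of $y(t_0)$ under the time one flow of $\int_{t_0}^te$. So the path converges in $L$.

(3) Here $\ell$ is parallel on $B^\circ$, and $\pi_1(B^\circ)\to\pi_1(B)$ is onto. The extension lies in $V$ by continuity.
\QED

Infinite monodromy will be controlled by harmonic metrics.

\begin{lem}\label{psh}
Let $B$ be a compact K\"ahler manifold with a real flat bundle, endowed with any smooth metric. Let $\varepsilon\neq0$ be a flat section on the universal cover $\tilde B$. Then there is a smooth plurisubharmonic function $\psi$ on $\tilde B$ with $e^\psi\leq|\varepsilon|$.
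\end{lem}

\Proof
Choose a filtration with irreducible quotients. Let $\varepsilon'\neq0$ be the image of $\varepsilon$ in the graded piece given by the smallest step containing it. That piece has a harmonic metric $h$ \cite{cor}, which is a pluriharmonic map from $\tilde B$ to the symmetric space of positive quadratic forms \cite{sam}. The logarithm of the norm of a fixed vector is convex on this space. So $\log|\varepsilon'|_h$ is plurisubharmonic. Finally $|\varepsilon'|_h\leq C|\varepsilon|$, since $B$ is compact.
\QED

\begin{teo}\label{anchors}
A torus fibration $f:X\to B$ has no non zero anchor in each of the following cases:
\begin{enumerate}
\item the monodromy is finite, and $K_B\otimes(\det V)^m$ is big for some $m\in\Z$;
\item $B$ is a curve of genus $g\geq2$, or $g=1$ and $\deg V\neq0$;
\item $B$ is a surface of general type;
\item $B$ has a Hermitian metric of negative holomorphic bisectional curvature.
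\end{enumerate}
\end{teo}

\Proof
Suppose that $a\neq0$ is an anchor.

\medskip
CASE 1. After a finite \'etale base change the monodromy is trivial. Then $V$ defines a period map $\varphi$ from $B$ to a Grassmannian, and the $\xi_e$ define an action of the vector space $E$ on $B$. We claim that $\varphi$ is constant on every leaf $L$.

The orbit map $E'\to L$ is the universal cover, and $\Phi+\bar\Phi$ is its inverse up to a translation. So $\Phi(\tilde L)$ is a closed complex submanifold of $E'_\C=E'\oplus iE'$, and it is a graph over $E'$. Since $\varphi(B)$ is compact, the tangent spaces $V'$ of this graph stay in a compact set of subspaces transversal to $iE'$. The graph is therefore Lipschitz.

By a theorem of Sampaio \cite{sa}, a closed analytic subset of $\C^N$ which is bi-Lipschitz homeomorphic to a Euclidean space is an affine subspace. Hence $V'$ is constant and $\tilde L\cong\C^j$.

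Split the projection $E_\C/\ell\to E'_\C$, whose kernel is $\bar\ell$. Then $V/\ell$ is the graph of a linear map $V'\to\bar\ell$ which depends holomorphically on the point of $\tilde L$. This map is bounded, again because $\varphi(B)$ is compact and its members are transversal to their conjugates. By Liouville's theorem it is constant, which proves the claim.

Let $N$ be a connected component of a general fibre of $\varphi$. The bundle $V$ and the normal bundle are trivial on $N$. So $K_N$ is the restriction of $K_B\otimes(\det V)^m$, and $N$ is of general type. But $a$ gives non zero holomorphic vector fields on $N$, a contradiction.

\medskip
CASES 2 AND 3, WITH $j=b$. By Lemma \ref{leaves}(3), $E'$ and $V'$ are defined on all of $B$, and $a:V'\to T_B$ is generically an isomorphism. Let $\sigma$ be a local holomorphic generator of $\det V'$. Measure $\sigma\wedge\bar\sigma$ by a flat local volume element of $E'$, and put
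$$\Theta=-i\partial\bar\partial\log|\sigma\wedge\bar\sigma| .$$
This is a global form representing $2\pi c_1(V')$.

Near a point $y$, write $V'$ as the graph of a holomorphic matrix $\theta:V'_y\to\bar V'_y$ with $\theta(y)=0$. For the corresponding $\sigma$ we have $|\sigma\wedge\bar\sigma|=c\det(1-\theta\bar\theta)$. So the Hermitian form of $\Theta$ at $y$ is
$$w\mapsto \operatorname{tr}(\theta_w\overline{\theta_w}),\qquad\text{where }\theta_w=d\theta(w).$$

If $b=1$, this gives $\Theta\geq0$. Hence $0\leq\deg V'=\deg V\leq2-2g$, contrary to (2).

If $b=2$, choose $w\neq0$ with $\det\theta_w=0$. Then $\theta_w=p\,{}^tq$ for two column vectors $p,q$, and the trace equals $|{}^tq\,\bar p|^2\geq0$. So $-\Theta$ is nowhere positive definite. On the other hand $B$ is projective, and $(\det V')^{-1}$ is big, being $K_B$ twisted by an effective divisor. So there is a function $\phi$ with analytic singularities such that $-\Theta+i\partial\bar\partial\phi$ is a K\"ahler current. At a maximum point of $\phi$ the form $-\Theta$ is positive definite, a contradiction.

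\medskip
CASE 3, WITH $j=1$. Suppose that the universal cover of a leaf is a disc, with coordinate $z$. In a suitable basis $e_1,e_2$ of $E'$ we have
$$d\Phi=h(z)\,(e_1+\tau(z)e_2)\,dz,$$
with $h$ and $\tau$ holomorphic, $h$ nowhere zero and $\im\tau>0$. The area form $\varepsilon=e_1^*\wedge e_2^*$ of $E'$ is a flat section of $\bigwedge^2E^\vee$. Up to a constant, the complete metric of Lemma \ref{leaves}(2) is
$$|\varepsilon|^{-1}|h|^2\im\tau\,|dz|^2 .$$

Replace $|\varepsilon|$ by the function $e^\psi$ of Lemma \ref{psh}. The metric increases, so it remains complete. Its curvature is now non negative, because $\log|h|^2+\log\im\tau-\psi$ is superharmonic. But the disc carries no complete conformal metric of non negative curvature \cite{hub}.

So every leaf is covered by $\C$ or $\PP^1$. By McQuillan's theorem \cite{mcq}, an entire curve tangent to a foliation on a surface of general type is not Zariski dense. Thus $B^\circ$ is covered by rational and elliptic curves, which is impossible on a surface of general type.

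\medskip
CASE 4. Now $\Omega^1_B$ is Griffiths positive, and in particular $B$ is projective. Choose $y\in B^\circ$ and $0\neq\varepsilon\in E^\vee_y$ vanishing on $\ell_y$, and extend $\varepsilon$ to a flat section on $\tilde B$. Consider the closed analytic set
$$\{\alpha\in T^*\tilde B\mid \alpha\circ a=\varepsilon|_V\}.$$
Over a piece of the leaf through $y$ it is an affine bundle of rank $b-j$. So it has an irreducible component $Z$ of dimension at least $b$. Restriction $E^\vee\to V^\vee$ is an isomorphism of real bundles. Hence $|\alpha|\geq c\,e^\psi$ on $Z$, with $c>0$ and $\psi$ as in Lemma \ref{psh}.

As $\tilde B$ covers a compact manifold, it has a smooth proper function $\chi\geq0$ with bounded Hessian. For $\delta>0$ the function
$$\phi=\log|\alpha|-\psi+\delta\chi$$
has compact sublevel sets on $Z$, so it attains its minimum on $Z$ at some $\alpha_0$.

Take $\delta$ small. By Griffiths positivity, the Levi form of $\phi$ at $\alpha_0$ is negative definite on the horizontal space of the Chern connection. The radial line is in its kernel, and $\partial\phi\neq0$ on that line. So the Levi form of $e^{-\phi}$ is positive definite on the sum of these two spaces, which has dimension $b+1$.

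A germ of submanifold tangent to this sum meets $Z$ in an analytic set of dimension at least $(b+1)+b-2b=1$. On that set $e^{-\phi}$ is strictly plurisubharmonic and has a maximum, a contradiction.
\QED

\section{Deformations in the large and the Blanchard--Calabi threefolds}

Small deformations of a projective manifold of general type are of general type, by a theorem of Koll\'ar \cite{kol}. A chain of families may however pass through bases which are only Moishezon. For these we use the following lemma.

\begin{lem}\label{moi}
If $B$ is of general type and $\pi_2(B)=0$, then the small deformations of $B$ are of general type.
\end{lem}

\Proof
By \cite{bchm} there is a projective manifold $Z$ with a modification $p:Z\to B$ and a birational morphism $q:Z\to Y$ onto the canonical model. We have $p^*K_B=q^*K_Y+D$, with $D$ an effective $q$-exceptional $\Q$-divisor.

The fibres of $q$ are simply connected \cite{tak03}. So they lift to the universal cover of $B$, whose second homology group vanishes. Hence $p^*K_B$, and with it $D$, has degree zero on the curves contracted by $q$. The negativity lemma gives $D=0$.

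Thus $p^*K_B$ is nef and big. By the vanishing theorems of Grauert--Riemenschneider and Kawamata--Viehweg, for $m\geq2$,
$$H^1(B,mK_B)=H^1(Z,K_Z+(m-1)p^*K_B)=0 .$$
So the sections of $mK_B$ extend to nearby fibres. If $m$ is large, they still define a generically finite map there.
\QED

\noindent PROOF OF THEOREM A.
Let $X$ be a fibre of a family over a connected manifold $S$. By Theorem \ref{anchors}, $f$ has no non zero anchor. By Proposition \ref{open} the neighbouring fibres are torus fibrations over small deformations of $B$, and these are of general type by \cite{kol}. So the analytic set of Theorem B has an interior point, and it equals $S$. By Theorem \ref{closed} the fibrations locally form a family. Hence the monodromy is constant and the bases are deformations of $B$.

In case (a) all fibres satisfy the hypothesis again, since Moishezon curves and surfaces are projective. We can therefore iterate along a chain of families. In case (b) with $\pi_2(B)=0$, all fibres are torus fibrations with finite monodromy over bases of general type with $\pi_2=0$. Theorem \ref{anchors}(1) does not require the base to be projective, so we can iterate using Lemma \ref{moi} in place of \cite{kol}.
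\QED

\noindent PROOF OF THEOREM C.
Let $X$ be a fibre of a family over the disc, and let $f:X\to B$ be a torus fibration over a complex torus, without non zero anchors. Apply Proposition \ref{open} and Theorem \ref{closed}(2) with $H=f^*H^1(B,\Z)$. As before, all fibres are torus fibrations over complex tori, and these fibrations locally form a family. In particular the monodromy and $c_1(V)$ are constant. Together with Theorem \ref{anchors}(2), this proves (ii).

For (i), the monodromy is trivial because $\pi_1(X)$ is abelian. We first reduce to the case where $\det W$ is ample. This line bundle is globally generated, so it is the pull back of an ample bundle on a quotient torus $B'$ of $B$. The period map is constant on each fibre $N$ of $B\to B'$.

So $f^{-1}(N)\to N$ is a principal holomorphic torus bundle. It is topologically trivial, since its fundamental group is abelian. As $H^1(N,\C)\to H^1(N,\hol_N)$ is onto, the bundle is flat, and $f^{-1}(N)$ is a complex torus (cf.\ \cite[section 3]{cop}). Thus $X\to B'$ is a torus fibration, and $K_X^{-1}$ is the pull back of an ample bundle on $B'$.

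If $B'$ is a point, $X$ is a torus and \cite[Theorem 4.6]{cat02} applies. Otherwise replace $B$ by $B'$, so that $\det W=(\det V)^{-1}$ is ample. By Theorem \ref{anchors}(1) there is no non zero anchor, and the first paragraph applies. Along the family the Hermitian form of $\det W$ varies continuously and is non degenerate. So $\det W$ stays ample, and we can iterate.
\QED

The Blanchard--Calabi threefolds of \cite[Definition 5.3]{cat02} are exactly the torus fibrations over a curve with $2$-dimensional fibres and trivial monodromy.

\begin{cor}
Let $X$ be a Blanchard--Calabi threefold over a curve of genus $g$, with $W$ non trivial. Every small deformation of $X$ is a Blanchard--Calabi threefold with the same $g$ and the same $\deg W$. If $g\geq1$, so is every deformation in the large.
\end{cor}

\Proof
A non trivial globally generated bundle on a curve has positive degree. The first statement thus follows from Theorem \ref{anchors}(1) and Proposition \ref{open}. The second follows from Theorems A and C(ii).
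\QED

The first statement was proved in \cite[Theorem 5.9]{cat02} for non developable threefolds with $H^1(V^\vee\otimes W)=0$. We do not know whether the second holds for $g=0$.

\begin{oss}
For $g\leq1$ a condition on $\deg V$ cannot be avoided. A product of an elliptic curve with a torus deforms to a simple torus. A product of $\PP^1$ with an elliptic curve deforms to a ruled surface with no elliptic fibration.
\end{oss}

\noindent QUESTION: can a torus fibration over a manifold of general type have a non zero anchor? A negative answer would remove (a), (b), (c) from the first assertion of Theorem A.

\section{Infinitely many deformation types in one homotopy class}

The Sommese--Blanchard threefolds over a fixed curve already fall into infinitely many deformation types, for an elementary reason: the divisibility of $c_1(X)$ grows with $\deg W$. In the examples of this section $W$ is trivial, and the invariant is of a different nature. The construction is reminiscent of Nakamura's deformations of solvmanifolds \cite{nak}.

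Let $k=n-1\geq2$. The matrix $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has eigenvalues $u^{\pm1}$, where $u=(3+\sqrt5)/2$. Let
$$A=A_0\oplus A_0^2\oplus I_{2k-4}$$
act on the lattice $\Lambda=\Z^{2k}$. Choose real coordinates $x_1,\dots,x_{2k}$ in which
$$A=\operatorname{diag}(u,u^{-1},u^2,u^{-2},1,\dots,1).$$
For $\zeta\in\C^*$ define an $\R$-linear map $\Pi(\zeta):\Lambda\otimes\R\to\C^k$, $x\mapsto w$, by
\begin{align*}
w_1&=\zeta x_1+\zeta^2x_3-i\zeta^{-2}x_4,\\
w_2&=\zeta^{-1}x_2+i\zeta^2x_3-\zeta^{-2}x_4,\\
w_m&=x_{2m-1}+ix_{2m}\qquad(3\leq m\leq k).
\end{align*}

\begin{lem}
Each $\Pi(\zeta)$ is an isomorphism, and $\Pi(u\zeta)=\Pi(\zeta)A$.
\end{lem}

\Proof
The identity is immediate. For $\zeta=re^{i\vartheta}$ we have
\begin{align*}
\im(w_1/\zeta)&=r\sin\vartheta\,x_3-r^{-3}\cos3\vartheta\,x_4,\\
\im(\zeta w_2)&=r^3\cos3\vartheta\,x_3+r^{-1}\sin\vartheta\,x_4 .
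\end{align*}
The determinant is $\sin^2\vartheta+\cos^23\vartheta$, which never vanishes. So $w=0$ forces $x_3=x_4=0$, and then $x=0$.
\QED

Divide $\C^*\times\C^k$ by the group generated by the maps
$$(\zeta,w)\mapsto(u\zeta,w),\qquad(\zeta,w)\mapsto(\zeta,w+\Pi(\zeta)\lambda),\quad\lambda\in\Lambda .$$
The quotient is a torus fibration over the elliptic curve $C_1=\C^*/u^\Z$, with $W$ trivial. In the coordinates $(\zeta,x)$ the first map is $(\zeta,x)\mapsto(u\zeta,A^{-1}x)$. So the quotient is differentiably the flat torus bundle with monodromy $A^{-1}$ along the radial loop and trivial monodromy along the unit circle.

For $N\geq1$ let $C_N=\C^*/u^{\Z/N}$, and map it to $C_1$ by $\zeta=z^N$. If $g=1$, put $C=C_N$. If $g\geq2$, let $C$ be a double cover of $C_N$ branched at $2g-2$ points. Call $h:C\to C_1$ the resulting map, of degree $N$ or $2N$, and let $X(N)\to C$ be the pull back of our fibration. Its canonical bundle is the pull back of $K_C$, so it is trivial for $g=1$. The class
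$$c=h^*[\,d\log|\zeta|/\log u\,]\in H^1(C,\Z)$$
is primitive, and the monodromy of $X(N)$ is $A^{-c}$.

\begin{lem}\label{homot}
For fixed $g$ and $k$, the $X(N)$ are complex structures on a single aspherical manifold, and they are homotopic as almost complex structures.
\end{lem}

\Proof
The orientation preserving diffeomorphisms of a closed surface act transitively on primitive classes. So the flat torus bundles underlying the $X(N)$ are all isomorphic. Their total space is aspherical.

The horizontal leaves of the flat connection are holomorphic. Each complex structure is therefore the direct sum of a complex structure on the base and of a complex structure on the vector bundle $E$. The former vary in a contractible space. The latter all induce the same orientation, so they are sections of a bundle with fibre
$$GL^+(2k,\R)/GL(k,\C)\simeq SO(2k)/U(k).$$
This fibre is simply connected, and its $\pi_2$ injects into $\pi_1(U(k))=\Z$. Hence the only obstruction to a homotopy between two sections is the difference of their first Chern classes. In our case both vanish.
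\QED

Let $\mathcal C$ be the class of torus fibrations $f:X\to C$, over curves of genus $g$, with $\deg V=0$ and monodromy $A^{-c}$ for some primitive $c\in H^1(C,\Z)$. For such a fibration let $\alpha$ be the holomorphic $1$-form on $C$ with $[\re\alpha]=c\log u$, and define
$$\nu(X)=\frac1{2\pi\log u}\int_C\re\alpha\wedge\im\alpha .$$

This number depends only on the complex manifold $X$. If $g\geq2$, the fibration is unique by Theorem \ref{closed}, and its monodromy determines $\pm c$. If $g=1$, the kernel of $f^*c$ is the centralizer of the commutator subgroup of $\pi_1(X)$, so that $\pm f^*c$ is determined. By Kodaira's lemma so is $\pm f^*\alpha$, and the fibres of $f$ are the leaves of this form.

\begin{lem}\label{rat}
For every $X$ in $\mathcal C$, the number $\nu(X)$ is rational.
\end{lem}

\Proof
Let $L$ be the flat line bundle on $C$ with monodromy $u^{-c}$. Then
$$\Lambda\otimes\hol_C=L\oplus L^{-1}\oplus L^2\oplus L^{-2}\oplus\hol_C^{2k-4},$$
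and each summand is invariant under complex conjugation.

Suppose that $L$ is not torsion in $\operatorname{Pic}(C)$. Then the summands are the isotypic components of a polystable bundle of degree zero. The subbundle $V$ has degree zero, so it is the sum of its intersections with them. Since $V\cap\bar V=0$, it contains none of the first four. So $V+\bar V$ lies in the last summand, which is absurd.

Hence some $L^m$ with $m\geq1$ is trivial. The logarithmic differential of a nowhere vanishing section gives a holomorphic $1$-form with class in $m\,c\log u+2\pi iH^1(C,\Z)$. This form is $m\alpha$. So $[\im\alpha]\in2\pi H^1(C,\Q)$, and $\nu(X)$ is rational.
\QED

\noindent PROOF OF THEOREM D.
No member of $\mathcal C$ has a non zero anchor. Indeed, by Lemma \ref{leaves}(3) an anchor would give an $A$-invariant subspace $\ell\subset\Lambda\otimes\C$ of dimension $k-1$ with $\ell\cap\bar\ell=0$. Such a subspace contains none of the four real eigenlines with eigenvalue different from $1$. So $\ell\oplus\bar\ell$ lies in the remaining eigenspace, whose dimension is only $2k-4$.

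Consider a family over the disc with one fibre in $\mathcal C$. By Proposition \ref{open} and Theorem \ref{closed}, all its fibres are in $\mathcal C$, and locally the base curves form a family with constant class $c$. So $\nu$ is continuous on the disc. It is constant by Lemma \ref{rat}. Thus $\mathcal C$ is closed under deformation in the large, and $\nu$ is an invariant of the deformation type.

For $X(N)$ we have $\alpha=h^*(d\zeta/\zeta)$. Hence $\nu(X(N))=\deg h$, which is $N$ for $g=1$ and $2N$ for $g\geq2$. The $X(N)$ therefore have pairwise distinct deformation types, and Lemma \ref{homot} completes the proof.
\QED

\end{document}
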